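\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mupi}{\mu_{p^\infty}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{The theta operator for $\GSp_4$ via cyclic covers}
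\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Fiore's theorem on theta operators over the
$p$-rank $\ge 1$ locus of the Siegel threefold. An abelian surface $A$ with an
embedding of $\mupi$ is canonically a quotient $C/\langle P\rangle$, with $P$ of
order $p^n$, and a $p^n$-th root of unity acts by translating $P$. This replaces
the deformation theory of $p$-divisible groups in the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Theta operators}
On $p$-adic elliptic modular forms, the powers of $\vartheta=q\frac{d}{dq}$ belong
to a larger family of operators: a continuous function $f$ on $\Zp$ acts by
multiplying the $j$-th Fourier coefficient by $f(j)$. This is Gouv\^ea's twisting
measure \cite[III.6.2]{gouvea}. It amounts to an action of $\mupi$ on the Igusa
tower, and Howe \cite{howe} obtained that action from the quasi-isogenies of
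$\mupi\oplus\Qp/\Zp$. Howe also explained how Gouv\^ea's construction can be
phrased in terms of Katz's exotic isomorphisms \cite[5.6]{katz}.

For other groups, interpolation results have been proved using Serre--Tate
coordinates by Eischen, Fintzen, Mantovan and Varma \cite{emfv}, and using Baer
sums by Liu, Zhang and Zhang \cite[Proposition 2.3.5]{lzz}. Graham, van Hoften and
Howe \cite{ghh} treat Shimura varieties of Hodge type, and show that on the generic
fibre torsion points act as Hecke operators at $p$. These constructions all take
place over the ordinary or $\mu$-ordinary locus.

\subsection{The Siegel threefold}
Pilloni's higher Hida theory for $\GSp_4$ \cite{pilloni} lives on a larger locus,
where the $p$-rank is at least one. Let
$\fY_\infty=\fY^{\ge1}_{\mathrm{Kli}(p^\infty)}$ be the Klingen tower over this
locus, with the boundary removed. It carries a $(\Zp^\times\times\Gm)$-torsor
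$\fT$, and the functions on $\fT$ of weight $(k_1,k_2)$ form a line bundle
$\fF^{(k_1,k_2)}$ on $\fY_\infty$.

Fiore \cite{fiore} constructed theta operators on these line bundles from an action
of $\mupi$ on $\fT$. His proof, the only one we know of, associates a polarized
Kummer extension of $\Qp/\Zp$ by $\mupi$ with each root of unity. It adds this
extension to the filtered group $A[p^\infty]$ using Grothendieck's
\emph{extensions panach\'ees}, polarizes the sum, and recovers an abelian surface
from the Serre--Tate theorem.

\subsection{Our main results}
We give new proofs of the two theorems of \cite{fiore}. The prime $p$ is
arbitrary. A function $f\colon\Zp\to R$ is called multiplicative if $f(1)=1$ and
$f(ij)=f(i)f(j)$, and $k_1+2f$ is then the character $a\mapsto k_1(a)f(a)^2$.

\begin{theoremA}
There is a canonical action of $\mupi$ on $\fT$ with the following property. Let
$R$ be a $p$-adically complete $\Zp$-algebra, $k_1\colon\Zp^\times\to R^\times$ a
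continuous character, and $k_2\in\ZZ$. Through the action, every continuous
multiplicative $f\colon\Zp\to R$ gives an $R$-linear map of sheaves
\[
  \vartheta^f\colon\fF^{(k_1,k_2)}\longrightarrow\fF^{(k_1+2f,k_2)}
\]
on $\fY_\infty\widehat\otimes R$. For $f(j)=j^n$ this is a differential operator
$\vartheta^n\colon\fF^{(k_1,k_2)}\to\fF^{(k_1+2n,k_2)}$ of order at most $n$, and
of order exactly $n$ whenever $n!\neq0$ in $R$.
\end{theoremA}

\begin{theoremB}
Let $F\in H^i(X,\omega^{(k_1,k_2)})\otimes\Qpbar$, with $i\in\{0,1\}$, be a Hecke
eigenclass on the compactified Siegel threefold $X$, and let $\rho_F$ be its Galois
representation. If $\vartheta F\in H^i(\fY_\infty,\fF^{(k_1+2,k_2)})\otimes\Qpbar$
is nonzero, then it is an eigenclass for the Hecke algebra away from $p$, and the
cyclotomic twist of $\rho_F$ is attached to its eigensystem.
\end{theoremB}

The action is given by a formula. A point of $\fT$ includes a principally polarized
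surface $A$ and an embedding $\iota\colon\mupi\hookrightarrow A$. The dual of
$A\to A/\iota(\mu_{p^n})$ is an \'etale cover $C\to A$, whose kernel has a canonical
generator $P$. The embedding $\iota$ lifts to an embedding $\iota_C$ into $C$, and
$\zeta\in\mu_{p^n}$ acts by
\begin{equation}\label{eq formula}
  A=C/\langle P\rangle\quad\longmapsto\quad C/\langle P+\iota_C(\zeta)\rangle .
\end{equation}
The group law, the change of weight and the Hecke relations are read off from this
formula. Its justification needs only the three standard facts on abelian schemes
listed in \S\ref{subsec abelian}. The operators are the same as Fiore's. We check
this in \S\ref{subsec comparison}, on which nothing else depends, and which is the
only place where extensions of $p$-divisible groups or Serre--Tate theory appear.

The idea of twisting by means of isogenies comes from the elliptic case, and is due
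to Gouv\^ea, building on Katz. Formula \eqref{eq formula} should be seen as a
version of that construction for surfaces which need not be ordinary. The
difference is that $C$ no longer comes with a principal polarization: it has one of
degree $p^{2n}$. This causes no harm, because a polarization descends through any
cyclic subgroup of its kernel, by an argument of Mumford \cite[\S23]{mumford}.

\subsection{Outline}
Section~\ref{sec preliminaries} collects the tools, and Section~\ref{sec setup}
defines the objects in the statements. The action is built in
Section~\ref{sec constructing}. Theorem~A and the Hecke relations are proved in
Section~\ref{sec weight}, and Theorem~B in Section~\ref{sec galois}.

\section{Preliminaries and conventions}\label{sec preliminaries}

From now on $q$ denotes a power of $p$, and $S$ an affine scheme on which $p$ is
nilpotent. Thus $\mu_{q,S}$ is a nilpotent thickening of $S$, and the ideal
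$(\zeta-1)$ is nilpotent for every $\zeta\in\mu_q(S)$.

\subsection{Abelian schemes}\label{subsec abelian}
We use the following facts about abelian schemes over $S$.
\begin{enumerate}
\item[(F1)] \emph{Duality} (\cite[I.1]{fc}, \cite[\S1]{oda}). The quotient by a
finite locally free subgroup is an abelian scheme. An isogeny $\pi\colon C\to A$
has a perfect pairing
$\langle\ ,\ \rangle_\pi\colon\ker\pi\times\ker\pi^\vee\to\Gm$, compatible with
base change. If $\pi'\colon C'\to A'$ is another isogeny and $g,h$ are
homomorphisms with $\pi'g=h\pi$, then
\begin{equation}\label{eq natural}
  \langle gu,v\rangle_{\pi'}=\langle u,h^\vee v\rangle_\pi
  \qquad(u\in\ker\pi,\ v\in\ker\pi'^\vee).
\end{equation}
\item[(F2)] \emph{Polarizations} (\cite[\S1.3.2]{lan}). A line bundle $M$ on $C$
defines $\phi_M\colon C\to C^\vee$, $u\mapsto t_u^*M\otimes M^{-1}$, and
$\phi_{g^*M}=g^\vee\phi_Mg$ for a homomorphism $g$ into $C$. A polarization is a
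homomorphism which has the form $\phi_M$, with $M$ ample, on each geometric fibre.
It then has this form \'etale locally on $S$.
\item[(F3)] \emph{Rigidity} (\cite[Corollary 6.2]{git}). Two homomorphisms that
agree modulo a nilpotent ideal are equal.
\end{enumerate}

\begin{lemma}\label{lemma descent}
Let $\Lambda$ be a polarization of $C$, and let $Q\in C(S)$ generate a subgroup
scheme $\langle Q\rangle\cong\ZZ/q$ of $\ker\Lambda$. Let
$\rho\colon C\to C/\langle Q\rangle$ be the quotient map. Then
$\Lambda=\rho^\vee\lambda\rho$ for a unique polarization $\lambda$ of
$C/\langle Q\rangle$.
\end{lemma}
\begin{proof}
Uniqueness holds because $\rho$ and $\rho^\vee$ are isogenies. We may therefore
work fppf locally on $S$, and assume that $\Lambda=\phi_M$. Since $\phi_M(Q)=0$, we
may also assume that the translation $t_Q$ lifts to a linear automorphism $\sigma$
of the total space of $M$. Then $\sigma^q$ is multiplication by a unit of
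$\OO(C)=\OO(S)$. After adjoining a $q$-th root of this unit, we rescale $\sigma$ so
that $\sigma^q=1$. Now $M$ descends along the $\ZZ/q$-torsor $\rho$, say
$M=\rho^*M'$. The bundle $M'$ is ample on fibres because $\rho$ is finite and
surjective, and we take $\lambda=\phi_{M'}$.
\end{proof}

\subsection{Actions by $\mupi$}\label{subsec grading}
We recall how an action produces operators. Let $R$ be $p$-adically complete, and
let $\mupi$ act on a $p$-adic formal scheme $\mathfrak Z$ over $R$. Every affine
open $\Spec B$ of $\mathfrak Z\otimes R/p^m$ is stable under $\mu_q$, because
$\mu_q$ is infinitesimal. So we have a map $B\to B[t]/(t^q-1)$, which we write as
$s\mapsto\sum_j s_jt^j$. On points,
\begin{equation}\label{eq fourier}
  s(\zeta x)=\sum_{j\in\ZZ/q}\zeta^j\,s_j(x)\qquad(\zeta\in\mu_q).
\end{equation}
The axioms of an action say that $s=\sum_j s_j$ is the decomposition of $s$ for a
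$\ZZ/q$-grading of the $R$-algebra $B$. Increasing $q$ refines the grading.

Let $f\colon\Zp\to R$ be continuous. Modulo $p^m$ it factors through some $\ZZ/q$,
and we set
\begin{equation}\label{eq theta}
  \vartheta^f s=\sum_{j\in\ZZ/q}f(j)\,s_j .
\end{equation}
This does not depend on $q$, and is compatible with shrinking $\Spec B$ and with
changing $m$. It therefore defines an $R$-linear endomorphism of
$\OO_{\mathfrak Z}$, and $\vartheta^{ff'}=\vartheta^f\vartheta^{f'}$. The operator
$\vartheta$ attached to $j\mapsto j$ multiplies a homogeneous element by its
degree, so it is a derivation. The operator attached to $j\mapsto j^n$ is its
iterate $\vartheta^n$.

Here and below, one may replace the ideals $(p^m)$ by the powers of any ideal
containing $p$ for which $R$ is complete. This covers the Iwasawa algebra with its
universal character.

\section{The $\GSp_4$ setting}\label{sec setup}

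\subsection{The Siegel threefold}
Fix a neat open subgroup $K^p\subset\GSp_4(\widehat\ZZ^p)$, maximal outside an
integer $N$ prime to $p$. Let $Y/\Zp$ be the smooth moduli scheme of triples
$(A,\lambda,\eta)$, where $(A,\lambda)$ is a principally polarized abelian surface
and $\eta$ is a $K^p$-orbit of symplectic similitudes from $(\widehat\ZZ^p)^4$ to
the prime-to-$p$ Tate module $T^pA$. These triples have no nontrivial
automorphisms. Let $\fY$ be the $p$-adic completion of $Y$, and let $X$ be a
toroidal compactification of $Y$. For integers $k_1\ge k_2$ put
$\omega^{(k_1,k_2)}=\mathrm{Sym}^{k_1-k_2}\omega\otimes(\det\omega)^{k_2}$, where
$\omega$ is the Hodge bundle.

\subsection{Klingen level and $p$-adic weights}
The formal scheme $\fY_\infty$, pro-\'etale over $\fY$, classifies subgroups
$H\subset A[p^\infty]$ that are pro-\'etale locally isomorphic to $\mupi$
\cite[\S9.1]{pilloni}. Over it, $\fT$ classifies trivializations of $H$ and of
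$\ker(\omega_A\to\omega_H)$. It is denoted $\fT^{\mathrm{gr}}\setminus D$ in
\cite{fiore}. A point of $\fT(S)$ is thus a tuple
\[
  x=(A,\lambda,\eta,\iota,\psi),\qquad
  \iota\colon\mupi\hookrightarrow A,\qquad
  \psi\colon\ker(\iota^*\colon\omega_A\to\omega_{\mupi})\xrightarrow{\ \sim\ }\OO_S .
\]
The projection $\tau\colon\fT\to\fY_\infty$ is a torsor under
$\Zp^\times\times\Gm$, where $\gamma=(a,b)$ replaces $(\iota,\psi)$ by
$(\iota\circ a,b\psi)$. For $k=(k_1,k_2)$ as in Theorem~A, put
$k(\gamma)=k_1(a)b^{k_2}$. After base change to $R$, the line bundle
$\fF^k\subset\tau_*\OO_\fT$ consists of the functions satisfying
$s(\gamma x)=k(\gamma)s(x)$.

The pair $(\iota,\psi)$ only involves the formal group $\widehat A$, because
$\mupi$ is infinitesimal. An \'etale isogeny induces an isomorphism of formal
groups. Hence \emph{the pair $(\iota,\psi)$ can be transported along any \'etale
isogeny, uniquely and in either direction}.

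\subsection{Hecke algebra}\label{subsec hecke}
Let $w\in\GSp_4(\mathbb A_f^p)$ have integral entries. Let $d=d(w)$ be the positive
integer prime to $p$ that generates the same ideal of $\widehat\ZZ^p$ as the
similitude factor of $w$. An isogeny of type $w$ is an isogeny $h\colon A\to A'$
with $h^\vee\lambda'h=d\lambda$ and $\eta'^{-1}h\eta\subset K^pwK^p$. These
isogenies form the usual finite \'etale Hecke correspondence on $Y$. Each of them
is \'etale, so the correspondence lifts to $\fT$. Explicitly, let $\fC$ classify
the triples $(x,x',h)$ in which $h$ has type $w$ and transports $(\iota,\psi)$ to
$(\iota',\psi')$. Its projections $p_1,p_2\colon\fC\to\fT$ are finite \'etale and
commute with $\Zp^\times\times\Gm$.

On functions of weight $k$, the maps $p_2^*$ and $\tr_{p_1}$ define an operator
$T_w=\tr_{p_1}\circ p_2^*$ on $H^i(\fY_\infty,\fF^k)$. One may rescale $T_w$ by a
constant independent of the weight without affecting anything below. The $T_w$,
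together with the inverses of those with scalar $w$, generate the Hecke algebra
$\mathcal H^p$ away from $p$.

For $\ell\nmid Np$, the matrices $\mathrm{diag}(\ell,\ell,\ell,\ell)$,
$\mathrm{diag}(\ell^2,\ell,\ell,1)$ and $\mathrm{diag}(\ell,\ell,1,1)$ at $\ell$
give operators $T_{\ell,0},T_{\ell,1},T_{\ell,2}$, with $d=\ell^2,\ell^2,\ell$
respectively. The Hecke polynomial is
\[
  Q_\ell(Z)=1-T_{\ell,2}Z+\ell\bigl(T_{\ell,1}+(\ell^2+1)T_{\ell,0}\bigr)Z^2
  -\ell^3T_{\ell,2}T_{\ell,0}Z^3+\ell^6T_{\ell,0}^2Z^4 .
\]

\section{Constructing the theta operator}\label{sec constructing}

\subsection{Cyclic covers}
Fix $x=(A,\lambda,\eta,\iota,\psi)\in\fT(S)$.

\begin{definition}
A \emph{$q$-cover} of $x$ is an isogeny $\pi\colon C\to A$, together with a point
$P\in C(S)$ such that $\ker\pi=\langle P\rangle\cong\ZZ/q$, satisfying
\begin{equation}\label{eq cover}
  \pi^\vee\lambda\iota(z)=0\quad\text{and}\quad
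  \langle P,\lambda\iota(z)\rangle_\pi=z\qquad\text{for all }z\in\mu_q .
\end{equation}
\end{definition}

\begin{lemma}
The point $x$ has a $q$-cover, unique up to unique isomorphism.
\end{lemma}
\begin{proof}
As $\pi^\vee$ must have degree $q$, the first condition says that $\pi$ is the dual
of $A^\vee\to A^\vee/\lambda\iota(\mu_q)$. By (F1) the kernel of this dual is
$\underline{\mathrm{Hom}}(\mu_q,\Gm)=\ZZ/q$, and the second condition says that $P$
is the element $1$.
\end{proof}

Since $\pi$ is \'etale, $\iota$ lifts uniquely to
$\iota_C\colon\mupi\hookrightarrow C$. The polarization
$\lambda_C=\pi^\vee\lambda\pi$ has degree $q^2$. It kills $P$, and by
\eqref{eq cover} it kills $\iota_C(\mu_q)$.

\subsection{Defining the action}
For $\zeta\in\mu_q(S)$, put
\[
  P_\zeta=P+\iota_C(\zeta).
\]
This point is killed by $q$ and is congruent to $P$ modulo the nilpotent ideal
$(\zeta-1)$. It therefore generates a subgroup scheme isomorphic to $\ZZ/q$, and
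\[
  \pi_\zeta\colon C\longrightarrow A_\zeta:=C/\langle P_\zeta\rangle
\]
is an \'etale isogeny of degree $q$. Since $\lambda_C(P_\zeta)=0$,
Lemma~\ref{lemma descent} gives a polarization $\lambda_\zeta$ of $A_\zeta$ with
$\pi_\zeta^\vee\lambda_\zeta\pi_\zeta=\lambda_C$. Comparing degrees, we see that
$\lambda_\zeta$ is principal.

The isogenies $A\leftarrow C\to A_\zeta$ identify $\widehat A$ with
$\widehat{A}_\zeta$. They also identify $T^pA$ with $T^pA_\zeta$, compatibly with
the Weil pairings, since both polarizations pull back to $\lambda_C$. Transporting
$\eta,\iota,\psi$, we get a point
\[
  \zeta x:=(A_\zeta,\lambda_\zeta,\eta_\zeta,\iota_\zeta,\psi_\zeta)\in\fT(S),
  \qquad\text{with }\iota_\zeta=\pi_\zeta\iota_C .
\]
Its formation commutes with base change, and $1x=x$.

\begin{theorem}\label{thm action}
The point $\zeta x$ is independent of $q$, and $(\zeta,x)\mapsto\zeta x$ is an
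action of $\mupi$ on $\fT$.
\end{theorem}
\begin{proof}
We claim that $(\pi_\zeta,P_\zeta)$ is the $q$-cover of $\zeta x$. Indeed,
$\pi_\zeta^\vee\lambda_\zeta\iota_\zeta=\lambda_C\iota_C$ kills $\mu_q$. The
character $z\mapsto\langle P_\zeta,\lambda_\zeta\iota_\zeta(z)\rangle_{\pi_\zeta}$
of $\mu_q$ is an $S$-point of the constant scheme $\ZZ/q$. It equals $1$ modulo the
nilpotent ideal $(\zeta-1)$, so it equals $1$. This proves the claim.

Consequently, for $\xi\in\mu_q(S)$, the point $\xi(\zeta x)$ is the quotient of $C$
by the subgroup generated by $P_\zeta+\iota_C(\xi)=P_{\xi\zeta}$, with all its
structure induced from $C$. Hence $\xi(\zeta x)=(\xi\zeta)x$.

Finally, let $q'\mid q$, put $C'=C/\langle q'P\rangle$, and let $P'$ be the image
of $P$. The dual of $C'\to A$ has as kernel a subgroup of order $q'$ of
$\lambda\iota(\mu_q)$, which must be $\lambda\iota(\mu_{q'})$. By
\eqref{eq natural} with $h=\mathrm{id}$, the pair $(C'\to A,P')$ is the $q'$-cover
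of $x$. If $\zeta^{q'}=1$, then $q'P_\zeta=q'P$, and so
$C/\langle P_\zeta\rangle=C'/\langle P'_\zeta\rangle$, with the same induced
structure.
\end{proof}

\begin{definition}
The operators $\vartheta^f$ and $\vartheta$ on functions on $\fT\widehat\otimes R$
are those attached to this action by \eqref{eq theta}.
\end{definition}

The derivation $\vartheta$ vanishes nowhere, even on functions coming from $\fY$.

\begin{proposition}\label{prop nonzero}
For every geometric point $x\in\fT(\kappa)$, there is a function $u$ on an open
neighbourhood of its image in $\fY$ such that $(\vartheta u)(x)\ne0$.
\end{proposition}
\begin{proof}
View $x$ as a constant point over $\kappa[\varepsilon]/(\varepsilon^2)$, and take
$\zeta=1+\varepsilon\in\mu_p$. By \eqref{eq fourier},
$u(\zeta x)=u(x)+\varepsilon(\vartheta u)(x)$. If the statement fails, $\zeta x$
and $x$ therefore have the same image in $\fY$. This gives an isomorphism
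$\alpha\colon A_\zeta\to A$, which is the identity modulo $\varepsilon$ because
$(A,\lambda,\eta)$ has no nontrivial automorphisms. By (F3),
$\alpha\pi_\zeta=\pi$. Evaluating at $P_\zeta$ yields $0=\iota(\zeta)$, which is
impossible because $\iota$ is an embedding.
\end{proof}

\subsection{Comparison with Fiore's action}\label{subsec comparison}
Let $G=A[p^\infty]$, and let $\varpi\colon G\to\Qp/\Zp$ be the Serre dual of
$\lambda\iota$. The group $C^\vee[p^\infty]=G^\vee/\lambda\iota(\mu_q)$ is the
pushout of $\lambda\iota$ along $q\colon\mupi\to\mupi$. Dually,
\[
  C[p^\infty]=G\times_{\Qp/\Zp}(\Qp/q\Zp),\qquad P=(0,1).
\]
Here we choose the sign of the duality between $A[p^\infty]$ and
$A^\vee[p^\infty]$ so that $P$ is $(0,1)$ rather than $(0,-1)$. With the other
choice, Fiore's $\vartheta^f$, for $f$ multiplicative, changes by the sign $f(-1)$.

\begin{proposition}
The operators $\vartheta^f$ coincide with those of \cite{fiore}.
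\end{proposition}
\begin{proof}
In \cite[\S4]{fiore}, an element $\zeta\in\mu_q(S)$ acts by replacing $G$ with a
Baer sum $E_\zeta+G$. Written out, the two groups involved are
\begin{align*}
  E_\zeta&=(\mupi\oplus\Qp/q\Zp)\big/\langle(\zeta^{-1},1)\rangle,\\
  E_\zeta+G&=(G\times_{\Qp/\Zp}E_\zeta)\big/\{(\iota(z),z^{-1}):z\in\mupi\}.
\end{align*}
The fibre product in the second line is
$(C[p^\infty]\oplus\mupi)/\langle(P,\zeta^{-1})\rangle$. So
$(c,z)\mapsto c+\iota_C(z)$ induces an isomorphism
\[
  E_\zeta+G\cong C[p^\infty]/\langle P_{\zeta^{-1}}\rangle=A_{\zeta^{-1}}[p^\infty].
\]
It is the identity modulo $(\zeta-1)$. It is also the identity on the common
subgroup $\ker\varpi$, which carries $\iota$ and $\psi$. A deformation of an
abelian scheme along a nilpotent ideal is determined by the induced deformation of
its $p$-divisible group \cite[Theorem 1.2.1]{katzST}, and polarizations and level
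structures have at most one lift. Hence Fiore's $\zeta$ acts on $\fT$ as our
$\zeta^{-1}$. In \cite[\S2]{fiore} a group element acts on functions by composition
with its inverse, whereas in \eqref{eq fourier} we compose with the element itself.
The two gradings, and so the two families of operators, are therefore equal.
\end{proof}

\section{Interaction with weight and Hecke operators}\label{sec weight}

\subsection{The effect on weights}

\begin{lemma}\label{lemma weight}
For $\gamma=(a,b)\in\Zp^\times\times\Gm(S)$ we have
$\zeta(\gamma x)=\gamma(\zeta^{a^2}x)$.
\end{lemma}
\begin{proof}
By \eqref{eq cover}, the $q$-cover of $\gamma x$ is $(\pi,a^{-1}P)$. So
$\zeta(\gamma x)$ is the quotient of $C$ by the subgroup generated by
\[
  a^{-1}P+\iota_C(\zeta^a)=a^{-1}\bigl(P+\iota_C(\zeta^{a^2})\bigr),
\]
with the structure transported from $(\lambda,\eta,\iota\circ a,b\psi)$. This is
$\gamma(\zeta^{a^2}x)$.
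\end{proof}

\begin{proof}[Proof of Theorem A]
We use the action of Theorem~\ref{thm action}. Work modulo $p^m$, above an affine
open of $\fY_\infty\otimes R/p^m$, and choose $q$ such that $f$ factors through
$\ZZ/q$. If $s$ has weight $k$, then Lemma~\ref{lemma weight} gives
\[
  \sum_j\zeta^js_j(\gamma x)=s\bigl(\zeta(\gamma x)\bigr)
  =k(\gamma)\,s(\zeta^{a^2}x)=k(\gamma)\sum_j\zeta^{a^2j}s_j(x).
\]
Take for $\zeta$ the universal point $t$ of $\mu_q$ and compare coefficients. We
find $s_{a^2j}(\gamma x)=k(\gamma)s_j(x)$, and hence
\[
  (\vartheta^fs)(\gamma x)=\sum_jf(a^2j)\,s_{a^2j}(\gamma x)
  =f(a)^2k(\gamma)\,(\vartheta^fs)(x).
\]
As $m$ is arbitrary, $\vartheta^f$ maps $\fF^{(k_1,k_2)}$ to $\fF^{(k_1+2f,k_2)}$.

Since $\vartheta$ is a derivation of $\tau_*\OO_\fT$, the Leibniz rule gives
\[
  [\dots[[\vartheta^n,u_1],u_2],\dots,u_n]=n!\,\vartheta(u_1)\cdots\vartheta(u_n)
\]
for local functions $u_1,\dots,u_n$ on $\fY_\infty\widehat\otimes R$. The right
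side is a multiplication operator, so one more commutator vanishes. This says that
$\vartheta^n$ is a differential operator of order at most $n$. By
Proposition~\ref{prop nonzero} we can locally choose the $u_i$ so that each
$\vartheta(u_i)$ generates $\fF^{(2,0)}$. As $\fY_\infty$ is flat over $\Zp$, the
right side is then nonzero if $n!\ne0$ in $R$, and the order is exactly $n$.
\end{proof}

The last display also shows that the order is less than $n$ when $n!=0$ in $R$, so
the condition in Theorem~A is necessary.

\subsection{The effect on Hecke eigenvalues}
Let $w$, $d=d(w)$ and $\fC$ be as in \S\ref{subsec hecke}.

\begin{lemma}\label{lemma hecke}
There is an action of $\mupi$ on $\fC$ such that
\[
  p_1(\zeta c)=\zeta^dp_1(c),\qquad p_2(\zeta c)=\zeta\,p_2(c).
\]
It satisfies the identity of Lemma~\ref{lemma weight}.
\end{lemma}
\begin{proof}
Let $c=(x,x',h)$, and let $(\pi\colon C\to A,P)$ and $(\pi'\colon C'\to A',P')$ be
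the $q$-covers of $x$ and $x'$. Since $\iota'=h\iota$ and
$h^\vee\lambda'h=d\lambda$, we have $h^\vee\lambda'\iota'(z)=\lambda\iota(z^d)$.
So $h^\vee$ induces a map
$A'^\vee/\lambda'\iota'(\mu_q)\to A^\vee/\lambda\iota(\mu_q)$. Its dual
$g\colon C\to C'$ satisfies $\pi'g=h\pi$, and hence $g\iota_C=\iota_{C'}$ and
$g^\vee\lambda_{C'}g=d\lambda_C$. By \eqref{eq natural},
\[
  \langle gP,\lambda'\iota'(z)\rangle_{\pi'}
  =\langle P,\lambda\iota(z^d)\rangle_\pi=z^d,
\]
so $gP=dP'$. It follows that
\[
  g\bigl(P+\iota_C(\zeta^d)\bigr)=d\bigl(P'+\iota_{C'}(\zeta)\bigr).
\]
Thus $g$ descends to an isogeny $h_\zeta\colon A_{\zeta^d}\to A'_\zeta$ with
$h_\zeta^\vee\lambda'_\zeta h_\zeta=d\lambda_{\zeta^d}$. On formal groups and on
prime-to-$p$ Tate modules, $h_\zeta$ is identified with $h$. Therefore
$\zeta c:=(\zeta^dx,\zeta x',h_\zeta)$ is a point of $\fC$.

Because $p_2$ is \'etale, $\zeta c$ is the only point above $\zeta x'$ that is
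congruent to $c$ modulo $(\zeta-1)$. In the same way, two points of $\fC(S)$ are
equal if they have the same image under $p_2$ and agree modulo a nilpotent ideal.
So the independence of $q$, the group law and the identity of
Lemma~\ref{lemma weight} all pass from $\fT$ to $\fC$.
\end{proof}

\begin{proposition}\label{prop hecke}
For every continuous multiplicative $f\colon\Zp\to R$ and every $i$, we have
\[
  T_w\vartheta^f=f(d(w))\,\vartheta^fT_w
  \qquad\text{on }H^i(\fY_\infty\widehat\otimes R,\fF^{(k_1,k_2)}).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma hecke} and \S\ref{subsec grading}, there is an operator
$\vartheta^f$ on functions on $\fC$. It changes weights as on $\fT$, by the same
computation. Work modulo $p^m$, with $q$ as before. The map $p_2^*$ preserves
degrees, so it commutes with $\vartheta^f$.

Let $s$ be a function of degree $j$ on the preimage under $p_1$ of an open set. The
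trace commutes with base change and with isomorphisms of finite \'etale covers, so
$(\tr_{p_1}s)(\zeta^dx)=\zeta^j(\tr_{p_1}s)(x)$. Hence $\tr_{p_1}s$ has degree
$j/d$. From $f(j)=f(d)f(j/d)$ we get
$\tr_{p_1}\vartheta^f=f(d)\,\vartheta^f\tr_{p_1}$. Both relations hold for all $m$
and are identities between maps of sheaves. They therefore hold on cohomology, and
we compose them.
\end{proof}

\section{Application to Galois representations}\label{sec galois}

\subsection{Setup}
Let $\rho$ be a continuous semisimple four-dimensional representation of
$G_{\mathbb Q}$ over $\Qpbar$, unramified outside $Np$. It is \emph{attached} to an
eigensystem $\Theta$ if
\[
  \det\bigl(1-Z\rho(\sigma_\ell)\bigr)=\Theta(Q_\ell)(Z)
  \qquad\text{for all }\ell\nmid Np,
\]
where, as in \cite{fiore}, $\sigma_\ell$ is an arithmetic Frobenius. By the
Chebotarev and Brauer--Nesbitt theorems, this determines $\rho$. An eigenclass
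$F\in H^i(X,\omega^{(k_1,k_2)})\otimes\Qpbar$, with eigensystem $\Theta_F$, has such
a representation $\rho_F$ by \cite[Theorem 5.3.1]{pilloni}.

To apply $\vartheta$ to $F$, we pull $F$ back to $\fY_\infty$ and use the map
$\omega^{(k_1,k_2)}\to\fF^{(k_1,k_2)}$ induced by $\omega\to\omega_H$. This
commutes with $\mathcal H^p$, because on both sides $T_w$ is given by pulling back
differentials along $h$ and taking the trace.

\subsection{Twisting by cyclotomic characters}

\begin{proof}[Proof of Theorem B]
Proposition~\ref{prop hecke} gives
$T_w(\vartheta F)=d(w)\Theta_F(T_w)\,\vartheta F$ for every $w$. So the nonzero
class $\vartheta F$ is an eigenclass for $\mathcal H^p$. For $\ell\nmid Np$, the
eigenvalues of $T_{\ell,0},T_{\ell,1},T_{\ell,2}$ are multiplied by
$\ell^2,\ell^2,\ell$. This multiplies the coefficient of $Z^r$ in the Hecke
polynomial by $\ell^r$. The cyclotomic character $\chi$ is unramified outside $p$
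and satisfies $\chi(\sigma_\ell)=\ell$, so
\[
  \Theta_{\vartheta F}(Q_\ell)(Z)=\Theta_F(Q_\ell)(\ell Z)
  =\det\bigl(1-Z(\rho_F\otimes\chi)(\sigma_\ell)\bigr).
\]
Thus $\rho_F\otimes\chi$ is attached to $\Theta_{\vartheta F}$.
\end{proof}

\end{document}
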